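# Characterizing Terminal Patterns for Length-Bounded Disjoint Paths in Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Length-Bounded Disjoint Paths in undirected planar graphs: connect $k$ terminal pairs by vertex-disjoint paths so that the $i$-th path has length at most $b_i$. For terminals on a single face, van der Holst and de Pina (2002) proved strong NP-hardness when $k$ is part of the input, and gave a pseudo-polynomial algorithm for $k=2$. Our main result is a pseudo-polynomial algorithm for every fixed $k$. It requires only that each pair, with one possible exception, share some face. For terminals on a single face we also determine which classes of terminal patterns are tractable. If the number of pairs in parallel order is bounded, the problem is pseudo-polynomial for arbitrary $k$. Otherwise it is W[1]-hard, even with unit lengths. In all the tractable cases we also obtain an FPTAS for minimizing the length of the longest path.

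## 1 Introduction

A disjoint paths problem specifies a graph and terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$. It asks for a *linkage*: pairwise vertex-disjoint paths $P_1,\dots,P_k$, where $P_i$ joins $s_i$ to $t_i$. For undirected graphs and fixed $k$, the existence of a linkage can be decided in polynomial time [RS95]. The same is true if every $P_i$ must be a shortest path [Loc21]. Minimizing the total length was first solved for two pairs [BH19] and in several planar cases [KS10, CS11, BNZ15, DIKM18]. A recent preprint of Zhao and Xiao solves it for every fixed $k$ [ZX26].

Giving each path its own length bound changes the picture. In general graphs this version is strongly NP-hard already for two paths [LMS90], so it is natural to turn to planar graphs.

**Definition 1.1 (Length-Bounded Disjoint Paths, LBDP).** The input is an undirected plane graph $G=(V,E)$, lengths $\ell:E\to\mathbb Z_{\ge0}$, distinct terminals $s_1,t_1,\dots,s_k,t_k$, and bounds $b_1,\dots,b_k\in\mathbb Z_{\ge 0}$. The task is to find a linkage with $\ell(P_i)\le b_i$ for every $i\in[k]$, or to report that there is none.

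We write $n=|V|$ and $L=\max\{2,b_1,\dots,b_k\}$. A pair is *cofacial* if its two terminals lie on a common face.

Van der Holst and de Pina [HP02] studied LBDP with all terminals on the outer face. They proved that it is strongly NP-hard when $k$ is unbounded, and solvable in pseudo-polynomial time when $k=2$. This leaves open every fixed $k\ge3$. As far as we know, even three paths with unit lengths had not been settled. The flow and determinant methods for the planar min-sum problem do not answer the question, since they measure only the total length.

We give a pseudo-polynomial algorithm for every fixed $k$. We then show that, on one face, the complexity is governed by how deeply the pairs are nested, regardless of how many pairs there are.

### 1.1 Connection to Routing with Delay Bounds

Terminals on one face arise when wires are routed in a single layer between pins on the boundary of a region. A timing requirement then limits the length of each wire separately.

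Individual bounds also arise when one wants $k$ internally disjoint routes between two vertices $s$ and $t$, each fast enough to be used if the others fail [IPS82, LMS90]. For fixed $k$, our results solve this problem in pseudo-polynomial time whenever $s$ and $t$ share a face. Guess the first and last edge of each route. Delete $s$, $t$, and the routes with at most two edges, and reduce the bounds accordingly. The remaining guessed neighbors all lie on one face.

## 2 Our Results and Techniques

To classify the one-face instances, we need a way to describe the arrangement of their terminals.

**Definition 2.1.** In a *disc instance*, $G$ is drawn in a closed disc and meets its boundary exactly in the terminals. The *pattern* $\Pi$ is the cyclic order of the terminals together with their pairing, up to renaming. It is *non-crossing* if no two pairs alternate. A set of $q$ pairs is *parallel* if, after renaming, its terminals appear in the order $s_1,\dots,s_q,t_q,\dots,t_1$. We write $p(\Pi)$ for the largest size of a parallel set. For a class $\mathcal C$ of non-crossing patterns, $\mathrm{LBDP}_{\mathcal C}$ is LBDP restricted to disc instances with pattern in $\mathcal C$.

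Every instance with all terminals on one face can be drawn as a disc instance. If its pattern has a crossing, then there is no linkage. The running times below count arithmetic operations on integers of polynomial bit length, and all algorithms are deterministic.

**Theorem 2.2.** *If at most one terminal pair is not cofacial, then LBDP can be solved in time $(nL)^{O(k)}$.*

Different pairs may use different faces, and the exceptional pair may lie anywhere. For the proof, we order the vertices by walking around a single shortest-path tree. A structural lemma shows that some solution can be assembled from vertex sets that consist of $O(k)$ intervals of this order and are left by $O(k)$ solution edges. There are only $n^{O(k)}$ such sets, so a dynamic program can try all of them.

**Theorem 2.3.** *A disc instance of LBDP with pattern $\Pi$ can be solved in time $(nL)^{O(p(\Pi))}$.*

Here $k$ is unrestricted. For example, the serial order $s_1,t_1,\dots,s_k,t_k$ has $p(\Pi)\le2$. The min-sum problem for that order was solved in [BNZ15]. We prove Theorems 2.2 and 2.3 together in Section 3.

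**Theorem 2.4.** *Let $\mathcal C$ be a recursively enumerable class of non-crossing patterns on which $p$ is unbounded. Then $\mathrm{LBDP}_{\mathcal C}$ is W[1]-hard with parameter $k$, even with unit lengths and equal bounds.*

The proof, in Section 4, is a reduction from Unary Bin Packing. Theorems 2.3 and 2.4 give a classification by patterns of the kind that Feldmann and Marx [FM16] obtained for Steiner networks. Unless $\mathrm{FPT}=\mathrm{W}[1]$, unit-length $\mathrm{LBDP}_{\mathcal C}$ for recursively enumerable $\mathcal C$ is solvable in polynomial time if and only if $p$ is bounded on $\mathcal C$.

With lengths in binary, the same construction applied to Partition gives NP-hardness for $k=2$. Thus the dependence on $L$ cannot be removed from an exact algorithm unless $\mathrm P=\mathrm{NP}$. It can be removed if we allow a small error.

**Theorem 2.5.** *Let $r=k$ in the setting of Theorem 2.2, and $r=p(\Pi)$ in the setting of Theorem 2.3. For $0<\varepsilon\le1$, in time $(n/\varepsilon)^{O(r)}$ we can either find a linkage with $\ell(P_i)\le(1+\varepsilon)b_i$ for all $i$, or correctly report that no linkage meets the original bounds. For bounded $r$, there is an FPTAS for minimizing $\max_i\ell(P_i)$.*

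This is proved in Section 5. Our results do not cover directed graphs, or instances with two non-cofacial pairs, whose paths can spiral around each other.

### 2.1 Relationship to [KM14] and [ZX26]

The overall scheme of our algorithm is due to Klein and Marx [KM14]. For planar Subset TSP, they show that the union of a locally optimal tour and an optimal tour has small treewidth. They then run a dynamic program over unions of a few intervals of the known tour. Marx, Pilipczuk and Pilipczuk [MPP18] use a similar argument for Steiner Tree. In those results the width is bounded in terms of the number of terminals. We need a different argument, because our paths may meet the known tree arbitrarily often even when $k=2$.

Zhao and Xiao [ZX26] also add short connections to an optimal linkage, bound the treewidth of the result, and merge partial solutions that may contain extra cycles. Their treewidth bound relies on rerouting several paths at once. Such a rerouting lowers the total length but can lengthen an individual path, so it is not available to us.

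Our only exchange replaces part of one path by a shortest path. It rules out connections from a path to itself, and says nothing about connections between different paths. The main observation of this paper is that for cofacial pairs this weak property already forces small treewidth.

## 3 Pseudo-Polynomial Algorithms for LBDP

This section proves Theorems 2.2 and 2.3. We define the vertex order in Section 3.1, prove the structural lemma in Section 3.2, and give the dynamic program in Section 3.3.

### 3.1 Preliminaries

We treat two cases together.

- **Case A.** The pairs $2,\dots,k$ are cofacial, and $r=k$.
- **Case B.** We have a disc instance with non-crossing pattern $\Pi$, and $r=p(\Pi)$.

We may assume that $G$ is simple. We may also assume that it is connected: reject if a pair is split between components, and otherwise solve each component with terminals separately. This does not increase $r$. All drawings are viewed on the sphere.

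Call two faces of a plane graph $K$ *adjacent* if their boundaries share a vertex. Let $\operatorname{diam}(K)$ be the largest distance between two faces under this adjacency. A plane graph is *$h$-outerplanar* if nothing remains after $h$ rounds of deleting all vertices on the outer face.

**Theorem 3.1 ([Bod98]).** *Every $h$-outerplanar graph has treewidth at most $3h-1$.*

If every vertex lies on a face within distance $h-1$ of the outer face, then the graph is $h$-outerplanar. Indeed, by induction, the vertices of a face at distance $j$ are gone after $j+1$ rounds.

Fix a shortest-path tree $T$ of $G$ rooted at $s_1$. The *tour* of a rooted plane tree starts at the root along some edge. On entering a vertex, it leaves by the next tree edge in clockwise order. It ends after traversing every edge once in each direction. Order $V$ by first visit in the tour of $T$. An *interval* is a set of consecutive vertices in this order.

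A *hierarchy* on a set is a rooted binary tree whose leaves are the elements of the set. The leaves below a node form a *cluster*. An edge *leaves* a vertex set if it has exactly one end in that set.

**Definition 3.2.** A linkage has *width at most $w$* if there is a hierarchy on $V$ in which every cluster is a union of at most $w$ intervals and is left by at most $w$ edges of the linkage.

### 3.2 The Structural Lemma

**Lemma 3.3.** *For every linkage $Q_1,\dots,Q_k$ there is a linkage $P_1,\dots,P_k$ of width at most $144r$ such that $\ell(P_i)\le\ell(Q_i)$ for all $i$.*

Among the linkages with $\ell(P_i)\le\ell(Q_i)$ for all $i$, choose one with the fewest edges outside $T$. We show that it has the stated width.

Let $X$ be its vertex set. For $x\in X\setminus\{s_1\}$, let $a(x)$ be the nearest proper ancestor of $x$ in $T$ that belongs to $X$. Obtain a plane graph $H$ from $T\cup P_1\cup\dots\cup P_k$ by contracting the parent edge of every vertex outside $X$. No linkage edge is contracted, and we identify $V(H)$ with $X$. The tree $T$ becomes a spanning tree $T'$ of $H$, in which the parent of $x$ is $a(x)$.

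**Claim 3.4.** *Every edge of $H$ that is not a linkage edge joins two different paths.*

*Proof.* Such an edge joins some $x$ to $a(x)$. Suppose that both lie on $P_i$. Let $R$ be the path between them in $T$. It is a shortest path, and its interior avoids $X$. Replacing the part of $P_i$ between $x$ and $a(x)$ by $R$ therefore gives a linkage in which no path is longer.

The replaced part differs from $R$, since otherwise $R$ would be a single linkage edge. As $R$ is the only path in $T$ between its ends, the replaced part contains an edge outside $T$. The new linkage thus has fewer edges outside $T$, a contradiction. ∎

Next we close every path except $P_1$ into a curve.

**Claim 3.5.** *There are pairwise disjoint simple arcs $\alpha_2,\dots,\alpha_k$ such that $\alpha_i$ joins $s_i$ to $t_i$ and is otherwise disjoint from $G$. In Case B their interiors lie outside the disc.*

*Proof.* In Case B, identify the disc with a hemisphere and let $\alpha_i$ be the mirror image of $P_i$ in the equator.

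In Case A, add the arcs one at a time as new edges. We check that the remaining pairs stay cofacial. Suppose that $s_i$ and $t_i$ lie on a face $F$, and that $\alpha_j$ is drawn in $F$, where $j\ne i$. Since $\alpha_j$ lies on the cycle $P_j\cup\alpha_j$, it divides $F$ into two faces, one on each side of this cycle. The path $P_i$ avoids the cycle, so $s_i$ and $t_i$ lie strictly on the same side. Both are therefore on the boundary of the new face on that side. ∎

Let $C_i=P_i\cup\alpha_i$ for $i\ge2$. We perform the contractions defining $H$ in a thin neighborhood of $T$, without moving the paths or the arcs. Then $H$ meets $C_i$ exactly in $P_i$, and in Case B it stays in the disc.

We will bound $\operatorname{diam}(H)$ by deleting the paths in rounds. The next claim bounds the effect of one round.

**Claim 3.6.** *Let $Z$ be a nonempty set of vertices on one face $F$ of a plane graph $K$. Then $\operatorname{diam}(K)\le\operatorname{diam}(K-Z)+2$.*

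*Proof.* The face $F$, the set $Z$, and the interiors of the deleted edges form a connected set. They therefore lie in one face $F^*$ of $K-Z$, and all other faces of $K-Z$ are faces of $K$.

Any face of $K$ inside $F^*$ has a deleted vertex or edge on its boundary, and hence a vertex of $Z$. Thus it equals $F$ or is adjacent to $F$, and any two such faces are at distance at most two. Also, each vertex on the boundary of $F^*$ lies on one of these faces.

Given two faces of $K$, take a shortest sequence of adjacent faces of $K-Z$ joining the faces that contain them. It uses $F^*$ at most once. Replacing that occurrence by at most three faces of $K$ proves the claim. ∎

**Claim 3.7.** $\operatorname{diam}(H)\le2r-2$.

*Proof.* For $i\ge2$, let $D_i$ be the open side of $C_i$ that does not contain $P_1$. Each path other than $P_i$ lies either in $D_i$ or outside its closure.

If $P_j\subseteq D_i$, then $C_j\subseteq D_i$. The complement of $D_i$ is then a connected set that contains $P_1$ and avoids $C_j$, so $D_j\subsetneq D_i$. We can therefore define the *height* of $P_i$ as one plus the largest height of a path in $D_i$, or as one if there is no such path.

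Suppose that $H'$ is obtained from $H$ by deleting the vertices of some paths, including all paths in $D_i$ but not $P_i$. Then $D_i$ contains no vertex of $H'$. An edge of $H'$ meeting $D_i$ cannot cross $C_i$, so it would have both ends on $P_i$ without being an edge of $P_i$. Claim 3.4 excludes this. Hence $D_i$ is disjoint from $H'$, and all of $P_i$ lies on the face of $H'$ that contains the interior of $\alpha_i$.

In Case A, delete $P_2,\dots,P_k$ one at a time in order of increasing height. Each of these $r-1$ rounds deletes vertices that lie on one face.

In Case B, delete all paths of height one, then all paths of height two, and so on. In each round, all deleted vertices lie on the face that contains the exterior of the disc. To count the rounds, note that $C_i$ crosses the boundary circle exactly at $s_i$ and $t_i$. So $D_i$ meets that circle in an open arc with these ends. A path of height $h$ gives $h$ nested arcs of this kind, and $s_1,t_1$ lie outside all of them. These $h+1$ pairs are parallel. Hence there are at most $r-1$ rounds.

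In both cases only the path $P_1$ remains, by Claim 3.4, and it has a single face. Applying Claim 3.6 to each round finishes the proof. ∎

We now pass from $H$ to the vertex order. Let $x_1=s_1,x_2,\dots,x_q$ be the vertices of $X$ in that order. Let $J$ be the graph on $X$ formed by the linkage edges and the edges $x_jx_{j+1}$. It has maximum degree at most four, but need not be planar.

**Claim 3.8.** *$J$ has a tree decomposition whose bags have size at most $36r$.*

*Proof.* Form a plane multigraph $H^\circ$ by replacing each vertex $x$ of $H$ with a small circle $O_x$. The circle has one vertex for each edge of $H$ at $x$, placed where that edge meets it. The faces of $H^\circ$ are the old faces of $H$ and the interiors of the circles.

Every old face incident with $x$ is adjacent to the interior of $O_x$. By Claim 3.7, the interior of every circle is within distance $2(2r-2)+1$ of any fixed old face. Every vertex lies on a circle, so $H^\circ$ is $(4r-2)$-outerplanar. By Theorem 3.1 it has a tree decomposition with bags of size at most $12r$.

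Contracting an edge of a plane tree removes its two traversals from the tour and changes nothing else. In both $T$ and $T'$, a non-root vertex of $X$ is first reached by its parent edge. The tour of $T'$ therefore first visits its vertices in the order $x_1,\dots,x_q$.

Lift this tour to $H^\circ$. On reaching a circle, follow it clockwise to the next edge of $T'$, going all the way around at a vertex of degree one in $T'$. The resulting closed walk uses each circle edge once, and each edge of $T'$ once in each direction. List its vertices cyclically as $z_0,\dots,z_{N-1}$, starting where the tour starts, on $O_{x_1}$. Every vertex is entered at most twice, so it occurs at most twice in this list.

Let $\tau_j$ be the first index at which the walk is on $O_{x_j}$. Then $\tau_1<\dots<\tau_q$. Define
$$B_j=V(O_{x_j})\cup\{z_\tau:\tau_j\le\tau<\tau_{j+1}\}\quad\text{for }j<q,\qquad B_q=V(O_{x_q}).$$
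Each $B_j$ is connected in $H^\circ$, and each vertex belongs to at most three of these sets. Whenever $x_jx_{j'}$ is an edge of $J$, an edge of $H^\circ$ joins $B_j$ to $B_{j'}$. For a linkage edge, it is the corresponding edge between the two circles. For $j'=j+1$, it is an edge of the walk.

Replace each bag $Y$ of the decomposition of $H^\circ$ by $\{x_j:B_j\cap Y\ne\varnothing\}$. The bags containing $x_j$ form a subtree because $B_j$ is connected, and every edge of $J$ is covered. Each new bag has size at most $3|Y|\le36r$. ∎

#### 3.2.1 Proof of Lemma 3.3

We first turn the tree decomposition of $J$ into a hierarchy on $X$. This is the standard relation between treewidth and carving width in graphs of bounded degree (see [Bie90]).

Root the decomposition, and assign each vertex to the highest node whose bag contains it. Let $X_t$ consist of the vertices assigned to $t$ or to its descendants. Then $X_t$ is the disjoint union of the nonempty sets $X_c$ for children $c$ of $t$, and of the singletons assigned to $t$. Merging these parts one at a time, at every node, gives a hierarchy on $X$.

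Let $U$ be a union of parts at $t$, and let $uv$ be an edge of $J$ with $u\in U$ and $v\notin U$. We claim that the bag of $t$ contains $u$ or $v$. This is clear if $u$ is assigned to $t$. Otherwise $u\in X_c\subseteq U$ for a child $c$. Then $v$ occurs in a bag at or below $c$. Since $v\notin X_c$, it also occurs above $c$, and hence in the bag of $t$. It follows that at most $4\cdot36r=144r$ edges of $J$ leave $U$.

Now let $I_j$ be the interval of $V$ from $x_j$ up to but excluding $x_{j+1}$, with $I_q$ running to the end of the order. These intervals partition $V$, since $x_1=s_1$ is the first vertex. Replace each cluster $U$ by $\bigcup_{x_j\in U}I_j$. This set is left by the same linkage edges as $U$, so by at most $144r$ of them. At most $144r$ edges $x_jx_{j+1}$ leave $U$, so the set has at most $72r+1$ maximal intervals.

Finally, split each $I_j$ into singletons by repeatedly removing its last vertex. The new clusters are intervals with at most one vertex of $X$, and so are left by at most two linkage edges. We have obtained the required hierarchy on $V$. ∎

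### 3.3 The Dynamic Program

The hierarchy of Lemma 3.3 depends on the unknown solution, but the vertex order does not. We can therefore try all possible clusters.

With Section 5 in mind, we allow each path its own weight function $c_i:E\to\mathbb Z_{\ge0}$ and capacity $\beta_i\in\mathbb Z_{\ge0}$. A linkage is *within capacity* if $c_i(P_i)\le\beta_i$ for all $i$. Let $w=144r$ and $\beta=\max\{2,\beta_1,\dots,\beta_k\}$.

A *fragment* on $U\subseteq V$ assigns colors from $[k]$ to some of the edges with an end in $U$, subject to two conditions.

- A terminal $s_i$ or $t_i$ in $U$ meets exactly one colored edge, and that edge has color $i$.
- Any other vertex of $U$ meets no colored edge, or exactly two colored edges, which have the same color.

In a fragment on $V$, color $i$ forms an $s_i$–$t_i$ path and possibly some cycles. The paths form a linkage.

A *state* is a triple $(U,\varphi,d)$ with the following properties.

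- $U$ is a nonempty union of at most $w$ intervals.
- $\varphi$ colors at most $w$ of the edges leaving $U$.
- $d$ is an integer vector with $0\le d_i\le\beta_i$, and $d_i=0$ whenever color $i$ does not occur in $\varphi$.

The last condition discards the weights of completed paths. It is what keeps $k$ out of the exponent in Theorem 2.3. Algorithm 1 stores at most one fragment for each state.

**Algorithm 1.**

1. For every vertex $v$ and every fragment $f$ on $\{v\}$, store $f$ at $(\{v\},f,0)$.
2. For $m=2,\dots,n$, consider every two filled states $(U_1,\varphi_1,d^1)$ and $(U_2,\varphi_2,d^2)$ with $U_1\cap U_2=\varnothing$ and $|U_1|+|U_2|=m$. Require each edge between $U_1$ and $U_2$ to have the same color in $\varphi_1$ and $\varphi_2$, or to be uncolored in both. For each such pair:
   - Let $f$ be the union of the two stored fragments, let $U=U_1\cup U_2$, and let $\varphi$ be the restriction of $f$ to the edges leaving $U$.
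   - Let $d_i$ be $d^1_i+d^2_i$ plus the $c_i$-weight of the edges of color $i$ between $U_1$ and $U_2$. Discard the pair if $d_i>\beta_i$ for some $i$.
   - Reset $d_i$ to zero for each color $i$ absent from $\varphi$. If $(U,\varphi,d)$ is a state, store $f$ there.
3. If $(V,\varnothing,0)$ is filled, return the linkage in its fragment. Otherwise report failure.

**Claim 3.9.** *Algorithm 1 takes time $(n\beta)^{O(r)}$.*

*Proof.* There are at most $(n+1)^{2w}$ choices of $U$ and $(k|E|+1)^w$ choices of $\varphi$. Given $\varphi$, there are at most $(\beta+1)^w$ choices of $d$. Each pair of states is handled in polynomial time, and $k\le n$. ∎

**Lemma 3.10.** *Any linkage returned by Algorithm 1 is within capacity. If some linkage of width at most $w$ is within capacity, then the algorithm returns a linkage.*

*Proof.* Divide the colored edges of a fragment on $U$ into *pieces*, the classes generated by sharing an end in $U$. Each piece has a single color. Call a piece *open* if it contains an edge leaving $U$, and *closed* otherwise. We show by induction that a fragment stored at $(U,\varphi,d)$ has the following properties for each $i$.

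1. The edges that have both ends in $U$ and belong to open pieces of color $i$ have total $c_i$-weight at most $d_i$.
2. Each closed piece of color $i$ has $c_i$-weight at most $\beta_i$.

Both hold for singletons. In a merge, the old closed pieces do not change. Every other piece is a union of old open pieces. An edge of such a piece with both ends in $U$ lies inside $U_1$, lies inside $U_2$, or joins the two sets. The total weight of these edges of color $i$ is therefore at most the value of $d_i$ before the reset, which is at most $\beta_i$. This proves both properties, since a color that is reset has no open piece. For $U=V$, the $s_i$–$t_i$ path is a closed piece, so the output is within capacity.

Now take a linkage of width at most $w$ that is within capacity, and give $P_i$ color $i$. We claim that each cluster $U$ of its hierarchy has a filled state $(U,\varphi,d)$ such that $\varphi$ is the restriction of this coloring, and $d_i$ is at most the $c_i$-weight of the edges of $P_i$ inside $U$.

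Step 1 provides such states for the leaves. At an internal node, the states of the two children agree on the edges between them. The computed $d_i$ is at most the weight of $P_i$ inside $U$, so it is at most $\beta_i$. The resulting triple is a state by Definition 3.2, which proves the claim. At the root, it shows that $(V,\varnothing,0)$ is filled. ∎

#### 3.3.1 Proof of Theorems 2.2 and 2.3

For Theorem 2.2, number the pairs so that we are in Case A. For Theorem 2.3, reject if the pattern has a crossing. Otherwise we are in Case B, and $p(\Pi)$ can be computed in polynomial time as the size of a longest chain of nested boundary arcs with paired ends.

Run Algorithm 1 with $c_i=\ell$ and $\beta_i=b_i$. If the instance is feasible, Lemma 3.3 gives a solution of width at most $144r$. By Lemma 3.10, the algorithm returns a solution exactly when one exists. By Claim 3.9, it takes time $(nL)^{O(r)}$. ∎

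## 4 W[1]-Hardness for Unit-Length LBDP

We now prove Theorem 2.4. We first handle patterns in which all pairs are parallel, and then extend the construction to other patterns.

### 4.1 Preliminaries

**Definition 4.1 (Unary Bin Packing).** Given positive integers $a_1,\dots,a_m$ and $B$ in unary, and an integer $q$, decide whether the items $a_j$ can be partitioned into $q$ bins, each with sum at most $B$.

**Theorem 4.2 ([JKMS13]).** *Unary Bin Packing is W[1]-hard with parameter $q$.*

We may assume that $q\ge2$, that every $a_j\le B$, and that $\sum_ja_j\le qB$. After adding items of size one, we have $\sum_ja_j=qB$. Every bin must then have sum exactly $B$.

### 4.2 Reduction

**Theorem 4.3.** *Given a Unary Bin Packing instance with $q$ bins and a non-crossing pattern $\Pi$ with $p(\Pi)\ge q$, we can construct in polynomial time an equivalent disc instance of LBDP with pattern $\Pi$, unit lengths, and equal bounds.*

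#### 4.2.1 Case 1: $\Pi$ consists of $q$ parallel pairs

Take a grid with $2q-1$ rows and $(m+1)q$ columns, and let $M$ be its number of vertices. Divide the columns into consecutive blocks $0,\dots,m$, each with $q$ columns. Edges inside a block have length one.

The edges between blocks $j-1$ and $j$ form *gap $j$*. They have length $M(B+1)$, except for the edge in row $q$, which has length $M(B+1-a_j)$. Using this shorter edge represents taking item $j$.

For $h\in[q]$, let $s_h$ and $t_h$ be the left and right ends of row $h$. These pairs lie on the outer face in parallel order. Give every pair the bound
$$b=M\big(m(B+1)-B\big)+M-1.$$
All lengths are positive and polynomially bounded. Subdividing the edges therefore gives an equivalent unit-length instance in polynomial time, and it suffices to analyze the weighted grid.

**Lemma 4.4.** *If the items can be packed, then there is a linkage in which every path has length at most $b$.*

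*Proof.* If item $j$ is in bin $i$, let path $h$ cross gap $j$ in row $q-i+h$. Then path $i$ uses the shorter edge.

In each block, path $h$ must now move from row $\rho+h$ to row $\rho'+h$, where $\rho,\rho'\in\{0,\dots,q-1\}$ do not depend on $h$. If $\rho'\ge\rho$, let it make the whole change of row in column $q+1-h$ of the block. To check disjointness, let $h<h'$. To the left of that column, path $h$ is in row $\rho+h$, while path $h'$ is in rows at least $\rho+h'$. From that column on, path $h$ is in rows at most $\rho'+h$, while path $h'$ is in row $\rho'+h'$. If $\rho'<\rho$, use column $h$ instead; the argument is symmetric.

Each path crosses every gap once, and these edges have total length $M(m(B+1)-B)$. It has at most $M-1$ other edges, so its length is at most $b$. ∎

**Lemma 4.5.** *If there is a linkage in which every path has length at most $b$, then the items can be packed.*

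*Proof.* Let $A_h$ be the set of gaps whose shorter edge lies on $P_h$. These sets are disjoint. Every path crosses every gap, so
$$b\ge\ell(P_h)\ge M\Big(m(B+1)-\sum_{j\in A_h}a_j\Big).$$
By integrality, $\sum_{j\in A_h}a_j\ge B$. The items have total size $qB$, so the sets $A_h$ partition them into bins of sum exactly $B$. ∎

#### 4.2.2 Case 2: General $\Pi$

Let $p=p(\Pi)$. Add $p-q$ bins and $p-q$ items of size $B$, which does not change the answer. Choose $p$ parallel pairs of $\Pi$, and draw the construction of Case 1 for these pairs inside the disc.

Their terminals $s_1,\dots,s_p,t_p,\dots,t_1$ divide the boundary into $2p$ arcs. Every other pair has both terminals in the same arc. Otherwise, since it crosses none of the chosen pairs, it would have one terminal between $s_h$ and $s_{h+1}$ and the other between $t_{h+1}$ and $t_h$, for some $h$. That would give $p+1$ parallel pairs.

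Join each remaining pair by an edge of length one drawn near its arc, and give it the bound $b$. These edges can be drawn without crossings because $\Pi$ is non-crossing. They are separate components, so they do not affect feasibility. This proves Theorem 4.3. ∎

### 4.3 Proof of Theorem 2.4

Given a Unary Bin Packing instance with $q$ bins, enumerate $\mathcal C$ until a pattern $\Pi$ with $p(\Pi)\ge q$ appears. Both the time spent and the number of pairs in $\Pi$ are bounded by computable functions of $q$. Theorem 4.3 now gives a parameterized reduction to $\mathrm{LBDP}_{\mathcal C}$, and Theorem 4.2 completes the proof. ∎

## 5 Approximation Algorithms for Arbitrary Lengths

Lemma 3.3 places no restriction on the size of the lengths. We can therefore compute $T$ from the true lengths, and round only the weights that Algorithm 1 adds up.

### 5.1 Proof of Theorem 2.5

If $b_i=0$, let $c_i=\ell$ and $\beta_i=0$. Otherwise let
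$$c_i(e)=\Big\lfloor\frac{n\,\ell(e)}{\varepsilon b_i}\Big\rfloor,\qquad\beta_i=\Big\lfloor\frac n\varepsilon\Big\rfloor.$$
By Claim 3.9, Algorithm 1 takes time $(n/\varepsilon)^{O(r)}$.

If the original bounds can be met, then by Lemma 3.3 they are met by a linkage of width at most $144r$. That linkage is within capacity, so the algorithm succeeds by Lemma 3.10. Conversely, every returned path with $b_i>0$ has fewer than $n$ edges, and thus
$$\ell(P_i)\le\frac{\varepsilon b_i}{n}\big(c_i(P_i)+n\big)\le(1+\varepsilon)b_i.$$
Returned paths with $b_i=0$ have length zero.

To minimize the longest path, give all pairs a common integer bound $b$. If the algorithm succeeds for $b=0$, its output is optimal. If it fails for $b=\sum_e\ell(e)$, there is no linkage. Otherwise, use binary search between a failing value and a larger succeeding value until they are consecutive, say $b-1$ and $b$. Failure at $b-1$ shows that the optimum is at least $b$. The linkage found at $b$ has value at most $(1+\varepsilon)b$, as required. ∎

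## References

[BH19] A. Björklund and T. Husfeldt. Shortest two disjoint paths in polynomial time. *SIAM Journal on Computing*, 48(6), 2019.

[Bie90] D. Bienstock. On embedding graphs in trees. *Journal of Combinatorial Theory, Series B*, 49(1), 1990.

[BNZ15] G. Borradaile, A. Nayyeri, and F. Zafarani. Towards single face shortest vertex-disjoint paths in undirected planar graphs. In *ESA*, 2015. arXiv:1507.05980.

[Bod98] H. L. Bodlaender. A partial $k$-arboretum of graphs with bounded treewidth. *Theoretical Computer Science*, 209:1–45, 1998.

[CS11] É. Colin de Verdière and A. Schrijver. Shortest vertex-disjoint two-face paths in planar graphs. *ACM Transactions on Algorithms*, 7(2), 2011.

[DIKM18] S. Datta, S. Iyer, R. Kulkarni, and A. Mukherjee. Shortest $k$-disjoint paths via determinants. In *FSTTCS*, 2018. arXiv:1802.01338.

[FM16] A. E. Feldmann and D. Marx. The complexity landscape of fixed-parameter directed Steiner network problems. In *ICALP*, 2016.

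[HP02] H. van der Holst and J. C. de Pina. Length-bounded disjoint paths in planar graphs. *Discrete Applied Mathematics*, 120:251–261, 2002.

[IPS82] A. Itai, Y. Perl, and Y. Shiloach. The complexity of finding maximum disjoint paths with length constraints. *Networks*, 12(3), 1982.

[JKMS13] K. Jansen, S. Kratsch, D. Marx, and I. Schlotter. Bin packing with fixed number of bins revisited. *Journal of Computer and System Sciences*, 79(1), 2013.

[KM14] P. N. Klein and D. Marx. A subexponential parameterized algorithm for Subset TSP on planar graphs. In *SODA*, 2014.

[KS10] Y. Kobayashi and C. Sommer. On shortest disjoint paths in planar graphs. *Discrete Optimization*, 7(4), 2010.

[LMS90] C.-L. Li, S. T. McCormick, and D. Simchi-Levi. The complexity of finding two disjoint paths with min-max objective function. *Discrete Applied Mathematics*, 26(1), 1990.

[Loc21] W. Lochet. A polynomial time algorithm for the $k$-disjoint shortest paths problem. In *SODA*, 2021.

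[MPP18] D. Marx, M. Pilipczuk, and M. Pilipczuk. On subexponential parameterized algorithms for Steiner Tree and Directed Subset TSP on planar graphs. In *FOCS*, 2018. arXiv:1707.02190.

[RS95] N. Robertson and P. D. Seymour. Graph minors XIII: The disjoint paths problem. *Journal of Combinatorial Theory, Series B*, 63(1), 1995.

[ZX26] J. Zhao and M. Xiao. Algorithms for minimum-sum disjoint paths in undirected graphs. arXiv:2612.20867, 2026.
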